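\documentclass[12pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ce}{\coloneqq}
\newcommand{\al}{\alpha(\F_q^d,p)}

\title{The order of magnitude of the largest set in general position in a random subset of $\F_q^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\al$ denote the largest number of points in general position in a $p$-random subset of $\F_q^d$. This quantity was known up to a polylogarithmic factor. For every $d\ge2$, we determine it up to a constant factor for all $p$ outside a window $p=q^{-1+1/d+o(1)}$. In the middle range its order is $(q\log(2pq^{d-1/d}))^{1/d}$, and on an initial polynomial part of this range we show that the leading constant is $((d+1)!)^{1/d}$. Inside the window, our bounds differ by a factor $O(\log q/\log\log q)$.
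\end{abstract}

\section{Introduction}\label{sec:int}

Fix an integer $d\ge 2$ and let $q$ be a prime power. A subset of the affine space $\F_q^d$ is \emph{in general position} if every hyperplane contains at most $d$ of its points. The moment curve $\{(x,x^2,\ldots,x^d):x\in\F_q\}$ is an example with $q$ points, due to Erd\H{o}s (see the appendix of~\cite{roth}), and no example has more than $(1+o(1))q$ points~\cite{clnz}.

Let $R_p$ be obtained by keeping each point of $\F_q^d$ independently with probability $p$, and let $\al$ be the size of a largest subset of $R_p$ in general position. For the plane, this parameter was introduced by Roche-Newton and Warren~\cite{rnw} and studied further by Bhowmick and Roche-Newton~\cite{brn}. It was determined up to a polylogarithmic factor by Chen, Liu, Nie, and Zeng~\cite{clnz} for $d=2$ and by Balogh and Luo~\cite{bl} for $d=3$. Balogh and Luo reduced the general case to a balanced supersaturation conjecture, and Chen, Nie, Yu, and Zhang~\cite{cnyz} have announced a proof of that conjecture for all $d$. The resulting bounds are as follows. With high probability, $\al=\Theta(pq^d)$ for $\omega(q^{-d})=p=o(q^{-d+1/d})$ and $\al=\Theta(pq)$ for $p\ge Cq^{-1+1/d}\log^2q$, while in between
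\[
\Omega(q^{1/d}/\log q)=\al=O(q^{1/d}\log^2q).
\]

Our main result removes the logarithmic gap, except near the upper end of the middle range. Throughout the paper, we write
\[
w\ce pq^{d-1/d}\qquad\text{and}\qquad L\ce q^{1/d}(\log q)^{1+1/d}.
\]

\begin{theorem}\label{thm:order}
Fix $d\ge2$ and $\delta>0$. As $q\to\infty$, with high probability
\[
\al=\left\{
\begin{array}{ll}
\Theta(pq^d) & \text{ for }\ \omega(q^{-d})=p\le q^{-d+1/d},\\[2pt]
\Theta\big((q\log 2w)^{1/d}\big) & \text{ for }\ q^{-d+1/d}\le p\le q^{-1+1/d-\delta},\\[2pt]
\Theta(pq) & \text{ for }\ L/q\le p\le 1,
\end{array}\right.
\]
and
\begin{equation}\label{eq:window}
\Omega\big((q\log q)^{1/d}+pq\big)=\al=O\left(\frac{L}{\log(2+L/(pq))}\right)\quad\text{ for }\ 1/q\le p\le L/q.
\end{equation}
The implicit constants depend only on $d$, apart from the upper bound in the second line, which also depends on $\delta$.
\end{theorem}

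The two sides of~\eqref{eq:window} differ by a factor $O(\log q/\log\log q)$. We have not been able to close this gap, see Section~\ref{sec:con}. In two ranges, we also find the leading constant.

\begin{theorem}\label{thm:sharp}
Fix $d\ge2$. If $w\to\infty$ and $w\le q^{1/(d(d+1))}$, then with high probability
\[
\al=(1+o(1))\big((d+1)!\,q\log w\big)^{1/d}.
\]
\end{theorem}

\begin{theorem}\label{thm:dense}
Fix $d\ge2$ and let $r\ce\lceil d/2\rceil+1$. If $pq=\omega(L+q^{1/r}\log q)$, then with high probability $\al=(1+o(1))pq$. In particular, for $d=3$ this holds whenever $pq=\omega(L)$.
\end{theorem}

A lower bound of order $(q\log w)^{1/d}$ is what the theory of uncrowded hypergraphs~\cite{akpss} suggests. Substituting our parameters into the recent bound of Schillewaert and Verstra\"ete~\cite{sv} for sparse hypergraphs gives $(d!\,q\log w)^{1/d}$. The value in Theorem~\ref{thm:sharp} is larger by a factor $(d+1)^{1/d}$, and it is the first-moment threshold of a truly random hypergraph with the same density.

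For larger $p$, our upper bounds come from the following container theorem.

\begin{theorem}\label{thm:cont}
For every $d\ge 2$ there is $D=D(d)$ such that the following holds for large $q$.
\begin{enumerate}[(i)]
\item There is a family of $\exp(O(L))$ sets of size at most $Dq$ such that every set of at least $d+1$ points in general position in $\F_q^d$ lies in one of them.
\item For every fixed $\eps\in(0,1)$, there is such a family of $\exp(O_\eps(L+q^{1/r}\log q))$ sets of size at most $(1+\eps)q$, where $r=\lceil d/2\rceil+1$.
\end{enumerate}
\end{theorem}

Since $\binom{tn}{m}\ge t^m\binom nm$ for $t\ge1$, it follows that at most $\binom{O(q)}{m}$ sets of size $m\ge L$ are in general position. For $d\le3$ and $m=\omega(L)$, the bound is $\binom{(1+o(1))q}{m}$. For $d=2$, this is a theorem of Nenadov~\cite{nenadov}, and the planar cases of Theorems~\ref{thm:dense} and~\ref{thm:cont} are implicit in his work. For general $d$, the bound $\binom{(1+o(1))q}{m}$ was proved in~\cite{clnz} for $m\ge q^{d/(d+1)}\log^3q$; see also~\cite{lnz} for the total number of sets in general position.

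Iterating balanced supersaturation takes $\Theta(\log q)$ rounds, each with a new fingerprint of about $q^{1/d}$ points. We instead fix about $(q\log q)^{1/d}$ points, and shrink the container by a power of $q$ using the graph of pairs that these points forbid. This strategy goes back to Kleitman and Winston~\cite{kw}. It was used for Sidon sets by Kohayakawa, Lee, R\"odl, and Samotij~\cite{klrs}, whose results have the same shape as Theorem~\ref{thm:order}, and for the plane by Nenadov~\cite{nenadov}. The difficulty for $d\ge3$ is that one pair can be forbidden for many different reasons. We handle this with a log-convexity inequality for the sizes of flats (Claim~\ref{cl:convex}), which leads to a dichotomy between structured and random-like sets. A dichotomy of this general kind also appears in~\cite{cnyz}. We know that work only from its abstract and do not use it.

In Section~\ref{sec:cont}, we prove Theorem~\ref{thm:cont}, and in Section~\ref{sec:sharp}, we prove Theorem~\ref{thm:sharp}. Theorems~\ref{thm:order} and~\ref{thm:dense} are deduced in Section~\ref{sec:main}. Section~\ref{sec:con} describes what remains open.

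\textbf{Notation.}
Logarithms are natural, $q$ is always sufficiently large, and implicit constants depend only on $d$ unless we say otherwise. For a set or tuple $T$ of points, $K_T$ is its affine span, with $K_\varnothing=\varnothing$. A tuple is \emph{nondegenerate} if its entries are distinct and affinely independent. A \emph{circuit} is a minimal affinely dependent set. Thus, if $X$ is nondegenerate, $|X|\ge2$, and $v\in K_X$, then $X\cup\{v\}$ is a circuit of size $|X|+1$ exactly when $v$ lies in none of the flats $K_{X\sm\{x\}}$. An \emph{arc} is a set containing no circuit of size at most $d+1$. A set of at least $d+1$ points is in general position if and only if it is an arc, so we work with arcs. We often use that a $(d-2)$-flat lies in exactly $q+1$ hyperplanes, and that these partition the points outside the flat. For a hypergraph $\G$, we write $\Delta_j(\G)$ for the largest number of edges containing a given $j$-set.

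\section{Containers in every dimension}\label{sec:cont}

We say that $U\subseteq\F_q^d$ is \emph{reducible with gain $g>0$ at rate $Q$} if there are at most $e^{gQ}$ subsets of $U$, each of size at most $e^{-g}|U|$, such that every arc in $U$ lies in one of them.

\begin{proposition}\label{prop:red}
There is $D=D(d)$ such that the following holds for every $U\subseteq\F_q^d$, where $\lambda\ce|U|/q$.
\begin{enumerate}[(i)]
\item If $\lambda\ge D$, then $U$ is reducible with gain at most $\log\lambda$ at rate $O\big(q^{1/d}(\log q)(\log\lambda)^{-1+1/d}\big)$.
\item If $\eps\in(0,1)$ is fixed and $1+\eps\le\lambda\le D$, then $U$ is reducible with gain at most $1$ at rate $O_\eps(q^{1/r}\log q)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:cont} assuming Proposition~\ref{prop:red}]
Build a tree with root $\F_q^d$, in which the children of each set of size more than $Dq$ are given by Proposition~\ref{prop:red}(i). Every arc lies in a leaf. The number of leaves is at most the maximum, over all branches, of the product of the numbers of children along the branch. Suppose that a branch has internal nodes of sizes $\lambda_iq$ with gains $g_i$. The intervals $(\log\lambda_i-g_i,\log\lambda_i)$ are disjoint subsets of $[0,d\log q]$, so
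\[
\sum_i g_i(\log\lambda_i)^{-1+1/d}\le\int_0^{d\log q}t^{-1+1/d}\,dt=O\big((\log q)^{1/d}\big).
\]
This proves (i). For (ii), extend the tree using Proposition~\ref{prop:red}(ii). The additional gains along a branch sum to at most $1+\log D$.
\end{proof}

We need two tools. The first is the Hypergraph Container Lemma~\cite{bms,st}, in the form of Corollary~2.8 in~\cite{js}, which is also the form used in~\cite{bl}.

\begin{lemma}\label{lem:hcl}
Let $\G$ be an $h$-uniform hypergraph with $n$ vertices and $e(\G)>0$ edges, and let $x,y>0$ be such that $xn$ and $n/y$ are integers. If $\Delta_j(\G)\le yx^{j-1}e(\G)/n$ for $1\le j\le h$, then there are at most $n^{hxn}$ vertex sets, each of size at most $(1-2^{-h(h+1)}/y)n$, such that every independent set of $\G$ lies in one of them.
\end{lemma}

\begin{lemma}\label{lem:circ}
Let $U\subseteq\F_q^d$ have $n$ points, and let $2\le\ell\le d$, $1\le t\le n$, and $1/n\le\pi\le1$. Suppose that $\G$ is a family of at least $\pi tn^\ell$ circuits of size $\ell+1$ in $U$ with $\Delta_\ell(\G)\le t$. Then $U$ is reducible with gain at most $1$ at rate $O(\pi^{-1}(n/t)^{1/\ell}\log q)$.
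\end{lemma}

\begin{proof}
Let $xn=\lceil(n/t)^{1/\ell}\rceil$ and $n/y=\lfloor\pi n\rfloor$, so that $1/\pi\le y\le2/\pi$. Then $yx^{j-1}e(\G)/n\ge tn^{\ell-1}x^{j-1}$. For $j\le\ell$, this is at least $tn^{\ell-j}\ge\Delta_j(\G)$, and for $j=\ell+1$, it is at least $1$. Arcs are independent in $\G$, so Lemma~\ref{lem:hcl} gives $\exp(O((n/t)^{1/\ell}\log q))$ containers with gain $\Theta(\pi)$.
\end{proof}

The second tool is a weighted version of the method of conditional expectations. It finds a roughly typical tuple inside any set that does not already have a small container.

\begin{lemma}\label{lem:select}
Let $|U|=n\ge2$ and $\zeta\in(0,1)$. Let $\Phi:U^k\to[0,\infty)$ be a sum of nonnegative functions, each depending on at most $b$ coordinates, and let $\E\Phi$ be its average. There is a family of at most $n^k$ subsets of $U$, each of size at most $\zeta n+k$, such that every $I\subseteq U$ either lies in one of them or contains distinct points $x_1,\ldots,x_k$ with $\Phi(x_1,\ldots,x_k)\le\zeta^{-b}\,\E\Phi$.
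\end{lemma}

\begin{proof}
Write $\Phi=\sum_J\phi_J$, where $\phi_J$ depends only on the coordinates in $J$ and $|J|\le b$. Let
\[
\Psi_i(x_1,\ldots,x_i)\ce\sum_J\zeta^{|J\cap\{1,\ldots,i\}|}\,\E[\phi_J\mid x_1,\ldots,x_i].
\]
On passing from $\Psi_i$ to $\Psi_{i+1}$, only the terms with $i+1\in J$ change, and the average of their sum over $x_{i+1}\in U$ is $\zeta$ times its old value. By Markov's Inequality, the set $Z(x_1,\ldots,x_i)$ of points $x_{i+1}$ with $\Psi_{i+1}>\Psi_i$ has size at most $\zeta n$. Choose $x_1,x_2,\ldots\in I$ in turn, with $x_{i+1}\notin Z(x_1,\ldots,x_i)\cup\{x_1,\ldots,x_i\}$. If this is impossible for some $i<k$, then $I$ lies in this union, and there are at most $n^k$ such unions. Otherwise, $\zeta^b\Phi\le\Psi_k\le\Psi_0=\E\Phi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
Let $D$ be a sufficiently large constant. Write $n\ce|U|=\lambda q$, $n_T\ce|U\cap K_T|$ for a tuple $T$, and $n_H\ce|U\cap H|$ for a hyperplane $H$. Let
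\[
\beta\ce q^{-1/(2d)}\qquad\text{and}\qquad s\ce 1/(4d^2).
\]

Suppose first that $n_H\ge\beta n$ for some hyperplane $H$. Every arc in $U$ lies in a set $(U\sm H)\cup T$ with $T\subseteq U\cap H$ and $|T|\le d$. Hence $U$ is reducible with gain $\beta/2$ at rate $O(q^{1/(2d)}\log q)$, which suffices for both (i) and (ii). (Rich flats are removed in a similar way in~\cite{lnz}.)

From now on, assume that $n_H<\beta n$ for every $H$. A \emph{random tuple} has entries drawn independently and uniformly from $U$. A random tuple of length at most $d+1$ is degenerate with probability at most $d\beta$. For a random $j$-tuple $T$, let
\[
M_j\ce\E\big[n_T^s\,\mathbf 1(T\text{ is nondegenerate})\big].
\]

\begin{claim}\label{cl:convex}
We have $M_{d-1}\le d\,M_d^{1-1/(d-1)}$.
\end{claim}

\begin{proof}
Let $\nu(T;u)\ce|U\cap K_{T,u}\sm K_T|$. For $0\le j\le d-1$, a random $j$-tuple $T$, and a random point $u$, let
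\[
m_j\ce\E\big[\nu(T;u)^s\,\mathbf 1((T,u)\text{ is nondegenerate})\big].
\]
Then $m_0=1$ and $m_j\ge1-d\beta$. As $t\mapsto t^s$ is subadditive, we have $m_{j-1}\le M_j\le m_{j-1}+M_{j-1}$, where $M_0=0$. We will show that
\begin{equation}\label{eq:logconvex}
m_j^2\le(1+o(1))\,m_{j-1}m_{j+1}\qquad\text{for }1\le j\le d-2.
\end{equation}
This gives $m_j\le(1+o(1))m_{d-1}^{j/(d-1)}\le(1+o(1))M_d^{(d-2)/(d-1)}$ for $j\le d-2$. The claim then follows from $M_{d-1}\le m_0+\cdots+m_{d-2}$.

To prove~\eqref{eq:logconvex}, take a random tuple $(T,x,y,u)$ with $|T|=j-1$, and let $A$ be the event that it is nondegenerate. Condition on $A$, on $T,x,y$, and on the flat $P=K_{T,x,y,u}$. Then $u$ is uniform in $X\ce U\cap P\sm K_{T,x,y}$, and $\nu(T,x,y;u)=|X|$. Partition $X$ into rows according to $K_{T,x,u}$ and into columns according to $K_{T,y,u}$. The row of $u$ has $\nu(T,x;u)$ points and its column has $\nu(T,y;u)$ points. They share $\nu(T;u)$ points, because $K_{T,x,u}\cap K_{T,y,u}=K_{T,u}$. Summing over the intersecting pairs of a row and a column gives
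\[
\sum_{u\in X}\frac{\nu(T,x;u)\,\nu(T,y;u)}{\nu(T;u)}\le|X|^2.
\]
By the concavity of $t\mapsto t^s$, it follows that
\begin{equation}\label{eq:grid}
\E\left[\mathbf 1_A\,\frac{\nu(T,x;u)^s\,\nu(T,y;u)^s}{\nu(T;u)^s}\right]\le m_{j+1}.
\end{equation}

Now fix a nondegenerate $(T,u)$ instead. Let $Z(x)\ce\nu(T,x;u)^s\,\mathbf 1((T,x,u)\text{ is nondegenerate})$ and $z\ce\E_xZ(x)\ge1-\beta$. If $Z(x)>0$, then $A$ fails only when $y\in K_{T,x,u}$, which has probability at most $\beta$. Since $\beta n^s\le q^{-1/(4d)}$, we get
\[
\E_{x,y}[\mathbf 1_AZ(x)Z(y)]\ge z(z-\beta n^s)=(1-o(1))z^2.
\]
Averaging over $(T,u)$, with degenerate tuples contributing zero, the left side of~\eqref{eq:grid} is at least $(1-o(1))\E[z^2/\nu(T;u)^s]$. By the Cauchy--Schwarz Inequality, this is at least $(1-o(1))m_j^2/m_{j-1}$.
\end{proof}

\begin{claim}\label{cl:rich}
If $M_d\ge C_0\ce(8d^2)^{d-1}$, then $U$ is reducible with gain at most $1$ at rate $O\big((n/M_d^{1/s})^{1/d}\log q\big)$.
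\end{claim}

\begin{proof}
Call a nondegenerate $d$-tuple $T$ \emph{generic} if $n_T\ge2\sum_{x\in T}n_{T\sm\{x\}}$. In that case, at least $n_T/2$ points of $U$ complete $T$ to a circuit. By Claim~\ref{cl:convex}, the tuples that are not generic contribute at most $2dM_{d-1}\le M_d/4$ to $M_d$. Let $\tau\ce(M_d/4)^{1/s}\ge1$. The tuples with $n_T<\tau$ also contribute at most $M_d/4$.

For $i\ge0$, let $\pi_i$ be the probability that a random $d$-tuple $T$ is generic and satisfies $2^i\tau\le n_T<2^{i+1}\tau$. Then $\sum_i\pi_i(2^{i+1}\tau)^s\ge M_d/2=2\tau^s$, so $\sum_i\pi_i2^{is}\ge1$. Hence $\pi_i\ge(1-2^{-s})2^{-2is}$ for some $i$. Let $t\ce2^{i+1}\tau$, and note that $t\le2\beta n\le n$.

Let $\G$ consist of the circuits of size $d+1$ in $U$ that span a hyperplane $H$ with $n_H<t$. Then $\Delta_d(\G)\le t$ and $e(\G)\ge\pi_in^dt/(4(d+1)!)$. Lemma~\ref{lem:circ} applies with $\pi=\Theta((\tau/t)^{2s})$. As $2s\le1/d$, the resulting rate is
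\[
O\big((t/\tau)^{2s}(n/t)^{1/d}\log q\big)=O\big((n/\tau)^{1/d}\log q\big).\qedhere
\]
\end{proof}

We divide the rest of the proof into three cases. The first two give (i), and the third gives (ii).

\medskip
\textbf{Case 1:} $\lambda\ge D$ and $M_d\ge\lambda^{s(1+1/d)}$.

Claim~\ref{cl:rich} gives the rate $O(q^{1/d}\lambda^{-1/d^2}\log q)$, which is small enough.

\medskip
\textbf{Case 2:} $\lambda\ge D$ and $M_d<\lambda^{s(1+1/d)}$.

Let
\[
\eta\ce\lambda^{-s/d^2},\qquad\zeta\ce\eta^{1/(4d)},\qquad k\ce\lceil(q\log\lambda)^{1/d}\rceil,\qquad\rho\ce\binom{k}{d-1}\Big/q.
\]
Both $\eta$ and $\zeta$ are small, because $D$ is large. Since $\eta\ge q^{-s/d}$, we have $\beta,\rho\le\eta$.

Call a $(d-1)$-tuple $S$ \emph{light} if it is nondegenerate and $n_S\le\eta\lambda$. Call a $d$-tuple \emph{light} if it is nondegenerate and all its $(d-1)$-subtuples are light. Claim~\ref{cl:convex} gives $M_{d-1}\le d\lambda^{s(1-2/d^2)}$, and we have $\eta\lambda\ge\lambda^{1-1/d^2}$. By Markov's Inequality, a random $(d-1)$-tuple fails to be light with probability at most $d\eta+d\beta$. So a random $d$-tuple fails to be light with probability at most $3d^2\eta$.

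As in~\cite{bl}, we give small weight to hyperplanes with many points: let $\psi_H\ce\lambda/(\lambda+n_H)$. For a $(d-1)$-tuple $S$ and $u,v\in U$, let $\psi(S,u,v)\ce\psi_H$ if $(S,u)$ and $(S,v)$ are light and $S\cup\{u,v\}$ is a circuit of size $d+1$ spanning $H$. Otherwise, let $\psi(S,u,v)\ce0$. Any $d$ points of such a circuit determine $H$, and $n_H\psi_H\le\lambda$. Therefore,
\begin{equation}\label{eq:avg}
\text{the average of $\psi$ over any one of its $d+1$ entries is at most }\lambda/n=1/q.
\end{equation}

For $F\in U^k$, let $S$ and $S'$ range over the $\rho q$ subtuples of $F$ of length $d-1$, and define
\begin{align*}
\Phi_1(F)&\ce\frac1{\rho qn}\sum_S\big|\{u\in U:(S,u)\text{ is not light}\}\big|,\\
\Phi_2(F)&\ce\frac1{\rho n^2}\sum_{S\ne S'}\ \sum_{u,v\in U}\psi(S,u,v)\,\psi(S',u,v),
\end{align*}
where $S\ne S'$ means that the index sets differ. For a random $F$, we have $\E\Phi_1\le3d^2\eta$. Applying~\eqref{eq:avg} first to an entry of $S'$ outside $S$, and then to $v$, gives $\E\Phi_2\le\rho\le\eta$. Now apply Lemma~\ref{lem:select} to $\Phi_1+\Phi_2$ with $b=2d-2$. Every arc $I\subseteq U$ either lies in one of $n^k$ sets of size at most $\zeta n+k$, or contains a $k$-set $F$ with
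\begin{equation}\label{eq:F}
\Phi_1(F)+\Phi_2(F)\le4d^2\eta\,\zeta^{-(2d-2)}=4d^2\zeta^{2d+2}\le\zeta^5.
\end{equation}

Fix a $k$-set $F$ satisfying~\eqref{eq:F}. Let $G_F$ be the graph on $U$ in which $u$ and $v$ are adjacent if $\psi(S,u,v)>0$ for some $S\subseteq F$. Every arc in $U$ containing $F$ is independent in $G_F$.

\begin{claim}\label{cl:dense}
If $U'\subseteq U$ has size $n'\ge\zeta n$, then $G_F[U']$ has average degree at least $\rho n'/20$.
\end{claim}

\begin{proof}
Let $U'_S\ce\{u\in U':(S,u)\text{ is light}\}$. If $U'_S\neq\varnothing$, then $S$ is light, so the $q+1$ hyperplanes $H\supseteq K_S$ satisfy
\[
\sum_H\frac1{\psi_H}=q+1+\frac{n+qn_S}{\lambda}\le3q.
\]
They partition $U'_S$, so $\sum_H\psi_H|U'_S\cap H|^2\ge|U'_S|^2/(3q)$ by the Cauchy--Schwarz Inequality. Two points $u,v\in U'_S\cap H$ form a circuit of size $d+1$ with $S$ unless $v\in K_{(S\sm\{x\}),u}$ for some $x\in S$. For each $u$, this excludes at most $d\eta\lambda$ points $v$, one of which is $u$. Thus, for every $S$,
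\[
\sum_{u,v\in U'}\psi(S,u,v)\ge\frac{|U'_S|^2}{3q}-d\eta\lambda n'.
\]
By~\eqref{eq:F}, the average of $|U'_S|$ over $S$ is at least $n'-\zeta^5n\ge n'/2$. As the weights lie in $[0,1]$, the indicator that $u,v$ are adjacent is at least
\[
1-\prod_S(1-\psi(S,u,v))\ge\sum_S\psi(S,u,v)-\sum_{S\ne S'}\psi(S,u,v)\psi(S',u,v).
\]
Summing over $u,v\in U'$, and using convexity and~\eqref{eq:F}, the number of ordered adjacent pairs in $U'$ is at least
\[
\frac{\rho n'^2}{12}-d\eta\rho nn'-\zeta^5\rho n^2\ge\rho n'^2\left(\frac1{12}-\frac{d\eta}{\zeta}-\zeta^3\right)\ge\frac{\rho n'^2}{20}.\qedhere
\]
\end{proof}

Given an arc $I$ with $F\subseteq I\subseteq U$, run the Kleitman--Winston algorithm. Start with $U'=U$. While $|U'|\ge\zeta n$, take a vertex $u$ of maximum degree in $G_F[U']$, breaking ties by a fixed order. If $u\notin I$, delete it from $U'$. If $u\in I$, record it, and delete it together with its neighbors. By Claim~\ref{cl:dense}, the number of recorded points is $O(1+\rho^{-1}\log(1/\zeta))=O(k)$. The final set $U'$ is determined by $F$ and the recorded points, and $I$ lies in the union of $U'$ and the recorded points.

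Altogether, we obtain $n^{O(k)}$ containers. Each has size at most $\zeta n+O(k)\le2\zeta n$, because $\zeta n\ge q$. The gain $\log(1/(2\zeta))$ is $\Theta(\log\lambda)$ and at most $\log\lambda$. The rate is $O(k\log q/\log\lambda)$, as required.

\medskip
\textbf{Case 3:} $1+\eps\le\lambda\le D$.

Here, implicit constants may depend on $\eps$. As $r\le d$, Claim~\ref{cl:rich} allows us to assume that $M_d<C_0$. Extending a nondegenerate tuple by random points shows that $M_\ell\le2M_d=O(1)$ for all $\ell\le d$.

A \emph{circuit flat} is a flat spanned by a circuit contained in $U$. Call $\ell\in\{2,\ldots,d\}$ \emph{abundant} if there are $\Omega(n^\ell)$ circuit flats of dimension $\ell-1$. For this, it suffices that with probability $\Omega(1)$ a random $\ell$-tuple $T$ is nondegenerate and spans a circuit flat. Indeed, by Markov's Inequality, the probability remains $\Omega(1)$ if we also require $n_T\le B$ for a large constant $B$, and then each flat arises from at most $B^\ell$ tuples.

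We first show that some $\ell$ is abundant. For a nondegenerate $(d-1)$-tuple $S$, at most $q+1$ points $u\in U$ have $\nu(S;u)=1$. So, with probability at least $1-d\beta-(q+1)/n\ge\eps/3$, a random $d$-tuple $(S,u)$ is nondegenerate and there is a point $v\ne u$ in $U\cap K_{S,u}\sm K_S$. This point forms a circuit with a subtuple of $(S,u)$ of length at least $2$. There are fewer than $2^d$ subtuples, so some $\ell$ is abundant.

Next, suppose that $\ell$ is abundant and $2\ell-1\le d$. With probability $\Omega(1)$, a random $\ell$-tuple can be completed to a circuit by one more point of $U$. Take a random tuple $(u,T,T')$ with $|T|=|T'|=\ell-1$. By the Cauchy--Schwarz Inequality, with probability $\Omega(1)-d\beta=\Omega(1)$ it is nondegenerate, and there are $v,v'\in U$ completing $(u,T)$ and $(u,T')$, respectively, to circuits. Then $(v,T,T')$ is an affine basis of $K_{u,T,T'}$. Eliminating $u$ from the two affine dependencies shows that all coordinates of $v'$ in this basis are nonzero. So $T\cup T'\cup\{v,v'\}$ is a circuit spanning $K_{u,T,T'}$, and $2\ell-1$ is abundant.

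Repeating this step, we reach an abundant $\ell$ with $2\ell-1>d$, that is, $\ell\ge r$. Choose one spanning circuit in each circuit flat of dimension $\ell-1$. Every $\ell$-set lies in at most one chosen circuit, so Lemma~\ref{lem:circ} applies with $t=1$ and $\pi=\Omega(1)$. It gives the rate $O(q^{1/r}\log q)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We estimate the probability that random points form an arc and apply the first and second moment methods. For an arc $F$, let $V(F)$ be the set of points $x\notin F$ such that $F\cup\{x\}$ is an arc. In this section, let
\[
k\ce\lfloor q^{1/d}\rfloor,\quad\sigma\ce q^{-1/d}\log q,\quad\rho_i\ce\frac1q\binom{i}{d-1},\quad\Lambda_i\ce\frac1q\binom id,\quad\Gamma_i\ce\frac1q\binom i{d+1}.
\]
Thus $\Lambda_{i+1}-\Lambda_i=\rho_i$, $\Gamma_{i+1}-\Gamma_i=\Lambda_i$, and $\Lambda_k\le1/2$. If $|F|\ge d$, then $V(F)$ is the complement of the union of the hyperplanes spanned by $F$. If $|F|<d$, it is the complement of $K_F$. In particular,
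\begin{equation}\label{eq:early}
|V(F)|\ge q^d/2\qquad\text{whenever }|F|\le k.
\end{equation}

\begin{lemma}\label{lem:step}
Fix $\eps>0$. Let $F$ be an arc of size $a\ge k$ with $\Lambda_a\le2\log q$, and suppose that $\theta\ce|V(F)|/q^d\ge\sigma/2$. Then all but $o(\sigma^2q^d/\theta)$ points $x\in V(F)$ satisfy
\[
(1-\eps)\rho_a|V(F)|\le|V(F)\sm V(F\cup\{x\})|\le(1+\eps)\rho_a|V(F)|.
\]
\end{lemma}

\begin{proof}
Write $U\ce V(F)$ and $\rho\ce\rho_a$. The assumptions on $a$ give $\rho=\Omega(q^{-1/d})$ and $\rho=o(\sigma)$. Each point lies in $q^{d-1}$ more hyperplanes than each pair of points does. Hence, for every $f:\F_q^d\to\mathbb R$ with sum zero, we have the standard identity
\begin{equation}\label{eq:mix}
\sum_H\Big(\sum_{x\in H}f(x)\Big)^2=q^{d-1}\sum_xf(x)^2.
\end{equation}
With $g(H)\ce|U\cap H|-|U|/q$, this gives $\sum_Hg(H)^2\le q^{d-1}|U|$.

Let $\mH$ be the family of hyperplanes containing exactly $d-1$ points of $F$, and let $G(x)\ce\sum_{H\in\mH,\,H\ni x}g(H)$. Each $x\in U$ lies in exactly $\rho q$ members of $\mH$, and $U\sm V(F\cup\{x\})$ is the part of $U$ covered by them. Two hyperplanes share at most $q^{d-2}$ points, and $(\rho q)^2q^{d-2}=o(\rho|U|)$. By inclusion-exclusion,
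\begin{equation}\label{eq:kill}
|U\sm V(F\cup\{x\})|=\rho|U|+G(x)+o(\rho|U|).
\end{equation}

The average of $G$ over $\F_q^d$ is $\bar G=q^{-1}\sum_{H\in\mH}g(H)$. Since $|\mH|\le2\rho q^2$, the Cauchy--Schwarz Inequality gives
\[
|\bar G|\le\sqrt{2\rho q^{d-1}|U|}=\rho|U|\sqrt{2/(\rho\theta q)}=o(\rho|U|).
\]
For $f\ce G-\bar G$, we have $\sum_xf(x)^2=\sum_xf(x)G(x)=\sum_{H\in\mH}g(H)\sum_{x\in H}f(x)$. By the Cauchy--Schwarz Inequality and~\eqref{eq:mix}, it follows that $\sum_xf(x)^2\le q^{2d-2}|U|$. Thus the number of points with $|f(x)|>\eps\rho|U|/2$ is at most
\[
\frac{4q^{2d-2}}{\eps^2\rho^2|U|}=O_\eps\left(\frac{q^{d-2+2/d}}{\theta}\right)=o\left(\frac{\sigma^2q^d}{\theta}\right).
\]
By~\eqref{eq:kill}, all other points of $U$ satisfy the conclusion.
\end{proof}

Choose $z_1,\ldots,z_j,x_1,\ldots,x_\ell,y_1,\ldots,y_\ell$ independently and uniformly from $\F_q^d$. Let $P(j,\ell)$ be the probability that each of $(z_1,\ldots,z_j,x_1,\ldots,x_\ell)$ and $(z_1,\ldots,z_j,y_1,\ldots,y_\ell)$ consists of distinct points forming an arc. For a fixed $\eps\in(0,1/2)$, let
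\[
\theta_i\ce\max\big\{\sigma,\ \exp(-(1-\eps)(\Lambda_i-\Lambda_k)_+)\big\}\qquad\text{and}\qquad\Pi_m\ce\prod_{i=0}^{m-1}\theta_i,
\]
where $t_+\ce\max\{t,0\}$. The sequence $\theta_i$ is nonincreasing, and
\begin{equation}\label{eq:theta}
e^{-\Lambda_i}\le\theta_i\le2\exp\big(-(1-\eps)\min\{\Lambda_i,\log(1/\sigma)\}\big).
\end{equation}
The proof of the next lemma separates typical steps from exceptional ones, in the manner of Alon and R\"odl~\cite{ar}.

\begin{lemma}\label{lem:prob}
Fix $\eps\in(0,1/2)$.
\begin{enumerate}[(i)]
\item For all $j,\ell\ge0$, we have $P(j,\ell)\le2^{j+2\ell}\,\Pi_{j+\ell}^2/\Pi_j$.
\item If $(1+2\eps)\Lambda_m\le\log(1/\sigma)$, then $P(m,0)\ge4^{-m}\exp(-(1+2\eps)\Gamma_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), call an arc $F$ \emph{good} if $|V(F)|\le\theta_{|F|}q^d$. We claim that if $F$ is good and $|F|=a$, then $F\cup\{x\}$ is good for all but at most $\sigma^2q^d/\theta_a$ points $x\in V(F)$. This is clear if $|V(F)|\le\theta_{a+1}q^d$. Otherwise, $\theta_{a+1}<\theta_a$, so $a\ge k$ and $\theta_a>\sigma$. Consequently, $\Lambda_a\le2\log q$ and $\theta_{a+1}\ge e^{-(1-\eps)\rho_a}\theta_a\ge\theta_a/2$. The claim now follows from Lemma~\ref{lem:step}.

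Define $P_F(j,\ell)$ like $P(j,\ell)$, with the points of $F$ added to both tuples. We prove that for every good $F$ of size $a$,
\begin{equation}\label{eq:ind}
P_F(j,\ell)\le2^{j+2\ell}B(a,j,\ell),\qquad\text{where }B(a,j,\ell)\ce\frac{\Pi_{a+j+\ell}^2}{\Pi_a\Pi_{a+j}}.
\end{equation}
The case $F=\varnothing$ is (i).

Suppose that $j\ge1$ and that~\eqref{eq:ind} holds for $(j-1,\ell)$. We may assume that $z_1\in V(F)$. If $F\cup\{z_1\}$ is good, which has probability at most $\theta_a$, we apply the hypothesis to $F\cup\{z_1\}$. If it is not good, which has probability at most $\sigma^2/\theta_a$, we discard $z_1$ and apply the hypothesis to $F$. Since
\[
B(a+1,j-1,\ell)=\frac{B(a,j,\ell)}{\theta_a}\quad\text{and}\quad B(a,j-1,\ell)=\frac{\theta_{a+j-1}}{\theta_{a+j+\ell-1}^2}B(a,j,\ell)\le\frac{\theta_a}{\sigma^2}B(a,j,\ell),
\]
each case contributes at most $2^{j-1+2\ell}B(a,j,\ell)$. So~\eqref{eq:ind} holds for $(j,\ell)$. Starting from $P_F(0,0)=1$, this proves~\eqref{eq:ind} for $\ell=0$. The identity $P_F(0,\ell)=P_F(\ell,0)^2$ then proves it for $j=0$, and the same induction gives all remaining cases.

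For (ii), let $\theta'_i\ce\frac12\exp(-(1+2\eps)(\Lambda_i-\Lambda_k)_+)$, which is at least $\sigma/2$ for $i\le m$. Suppose that $F$ is an arc of size $i<m$ with $|V(F)|\ge\theta'_iq^d$. Then at least half of the points $x\in V(F)$ satisfy $|V(F\cup\{x\})|\ge\theta'_{i+1}q^d$. For $i<k$, this follows from~\eqref{eq:early}. For $i\ge k$, it follows from Lemma~\ref{lem:step}, since $1-(1+\eps)\rho_i\ge e^{-(1+2\eps)\rho_i}$. Hence $P(m,0)\ge\prod_{i<m}(\theta'_i/2)$, which gives (ii).
\end{proof}

The second moment method will only give a very small probability of success. Frieze~\cite{frieze} overcame this for random graphs by using concentration. We need a larger amplification, which we obtain by increasing $p$ and using an entropy coupling of the kind introduced by Marton~\cite{marton}. Let $\alpha(R)$ denote the size of a largest arc in $R$.

\begin{lemma}\label{lem:boost}
Let $\kappa>e$. If $\P[\alpha(R_{p/\kappa})\ge m]\ge e^{-b}$, then $\E\alpha(R_p)\ge m-b/(\log\kappa-1)$.
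\end{lemma}

\begin{proof}
Let $p'\ce p/\kappa$, and let $R'$ have the law of $R_{p'}$ conditioned on $\alpha(R_{p'})\ge m$. Its relative entropy with respect to $R_{p'}$ is at most $b$. Go through the points in a fixed order, and let $\pi_x$ be the conditional probability that $x\in R'$, given the earlier decisions. By the chain rule,
\[
\E\sum_x\left(\pi_x\log\frac{\pi_x}{p'}+(1-\pi_x)\log\frac{1-\pi_x}{1-p'}\right)\le b.
\]
Each summand is nonnegative and is at least $\pi_x\log(\pi_x/p')-\pi_x$. So it is at least $(\log\kappa-1)(\pi_x-p)_+$. Take independent uniform variables $\xi_x\in[0,1]$, and put $x$ in $R'$ if $\xi_x\le\pi_x$ and in $R_p$ if $\xi_x\le p$. Then $\E|R'\sm R_p|=\E\sum_x(\pi_x-p)_+\le b/(\log\kappa-1)$. Finally, $\alpha(R_p)\ge m-|R'\sm R_p|$.
\end{proof}

Theorem~\ref{thm:sharp} is an immediate consequence of the following statement.

\begin{proposition}\label{prop:sharp}
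Let $m_0\ce((d+1)!\,q\log w)^{1/d}$. For every $\eta\in(0,1/4)$ there is $W=W(d,\eta)$ such that if $W\le w\le q^{1/(d(d+1))}$, then with high probability
\[
(1-3\eta)m_0\le\alpha(R_p)\le(1+\eta)m_0.
\]
\end{proposition}

\begin{proof}
For the upper bound, let $m\ce\lceil(1+\eta)m_0\rceil$ and $\eps\ce\eta/4$. Uniformly for $i\le m$, we have $\Lambda_i=((d+1)(i/m_0)^d+o(1))\log w$. Also, $\log(1/\sigma)\ge(d+1-o(1))\log w$. Therefore,
\begin{align*}
\sum_{i<m}\min\{\Lambda_i,\log(1/\sigma)\}&\ge(1-o(1))\,m_0\log w\int_0^{1+\eta}(d+1)\min\{t^d,1\}\,dt\\
&=(1-o(1))(1+(d+1)\eta)\,m_0\log w\ \ge\ (1+\eta-o(1))\,m\log w.
\end{align*}
By~\eqref{eq:theta}, we get $\Pi_m\le2^mw^{-(1+\eta/3)m}$. Since $pq^d/m\le w$, Lemma~\ref{lem:prob}(i) shows that the expected number of arcs of size $m$ in $R_p$ is
\[
\frac{(pq^d)^m}{m!}P(m,0)\le(ew)^m2^m\Pi_m\le(4ew^{-\eta/3})^m=o(1).
\]

For the lower bound, let $m\ce\lfloor(1-\eta)m_0\rfloor$, $\eps\ce\eta^2/20$, and $\kappa\ce w^{\eta/2}$. We have $\Lambda_m\le(1-\eta)(d+1)\log w$, so $(1+2\eps)\Lambda_m\le\log(1/\sigma)$. We also have $\Gamma_j\le(1-\eta)j\log w$ for $j\le m$. By~\eqref{eq:theta}, $\Pi_m\le2^me^{-(1-\eps)\Gamma_m}$ and $\Pi_j\ge e^{-\Gamma_j}$. Hence Lemma~\ref{lem:prob} gives
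\[
\frac{P(j,m-j)}{P(m,0)^2}\le256^me^{6\eps\Gamma_m+\Gamma_j}\le256^mw^{6\eps m}w^{(1-\eta)j}.
\]

Let $X$ be the number of arcs of size $m$ in $R_{p/\kappa}$, and let $N\ce pq^d/\kappa=w^{1-\eta/2}q^{1/d}$. Then $\E X=N^mP(m,0)/m!$. Grouping pairs of arcs by the size $j$ of their intersection gives
\[
\E X^2\le\sum_{j=0}^m\frac{N^{2m-j}P(j,m-j)}{j!\,(m-j)!^2}.
\]
For large $W$, we have $mw^{1-\eta}\le N$, and so
\[
\frac{\E X^2}{(\E X)^2}\le256^mw^{6\eps m}\sum_{j=0}^m\binom mj\left(\frac{mw^{1-\eta}}{N}\right)^j\le512^mw^{6\eps m}\le w^{7\eps m}.
\]
Thus $\P[X>0]\ge w^{-7\eps m}$. By Lemma~\ref{lem:boost},
\[
\E\alpha(R_p)\ge m-\frac{7\eps m\log w}{(\eta/2)\log w-1}\ge(1-\eta)m\ge(1-2\eta)m_0.
\]

Deleting a point from $R$ lowers $\alpha(R)$ by at most $1$, and at most $\alpha(R)$ points lower it. The Efron--Stein Inequality (see Chapter~3 in~\cite{blm}) therefore gives
\[
\operatorname{Var}\alpha(R_p)\le\E\sum_x\big(\alpha(R_p)-\alpha(R_p\sm\{x\})\big)^2\le\E\alpha(R_p).
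\]
As $m_0\to\infty$, Chebyshev's Inequality completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:order} and~\ref{thm:dense}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We begin with three claims.

\begin{claim}\label{cl:small}
If $pq^d\to\infty$, then with high probability $\Omega(\min\{pq^d,q^{1/d}\})=\alpha(R_p)\le2pq^d$.
\end{claim}

\begin{proof}
By the Chernoff bound, with high probability $pq^d/2\le|R_p|\le2pq^d$. Condition on such a value of $|R_p|$, and reveal $m\ce\lfloor\min\{pq^d/2,q^{1/d}\}\rfloor$ of its points in random order. Keep each point that extends the current arc. By~\eqref{eq:early}, each point is kept with conditional probability at least $1/2-m/q^d\ge1/3$. So with high probability at least $m/4$ points are kept.
\end{proof}

\begin{claim}\label{cl:curve}
If $pq\to\infty$, then with high probability $\alpha(R_p)\ge(1-o(1))pq$.
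\end{claim}

\begin{proof}
Apply the Chernoff bound to the points of $R_p$ on the moment curve.
\end{proof}

\begin{claim}\label{cl:upper}
With high probability, $\alpha(R_p)=O(pq)$ if $pq\ge L$, and $\alpha(R_p)=O(L/\log(2+L/(pq)))$ if $q^{-d}\le p\le L/q$.
\end{claim}

\begin{proof}
By Theorem~\ref{thm:cont}(i), the expected number of arcs of size $m>d$ in $R_p$ is at most $e^{O(L)}(eDpq/m)^m$. Let $C$ be a large constant. If $pq\ge L$, this is $o(1)$ for $m=\lceil Cpq\rceil$. Otherwise, let $y\ce L/(pq)\ge1$ and $m\ce\lceil CL/\log(2+y)\rceil$. Then
\[
\frac{m}{eDpq}\ge\frac{Cy}{eD\log(2+y)}\ge\sqrt{2+y},
\]
so the expectation is at most $e^{O(L)-CL/2}=o(1)$.
\end{proof}

Let $W$ be given by Proposition~\ref{prop:sharp} with $\eta=1/5$. For $w\le W$, the theorem follows from Claim~\ref{cl:small}, and for $W\le w\le q^{1/(d(d+1))}$, it follows from Proposition~\ref{prop:sharp}.

Now let $w\ge q^{1/(d(d+1))}$, which includes all $p\ge1/q$. Then $\log2w=\Theta(\log q)$. Proposition~\ref{prop:sharp} and monotonicity in $p$ give $\alpha(R_p)=\Omega((q\log q)^{1/d})$. Together with Claim~\ref{cl:curve}, this proves all remaining lower bounds. Claim~\ref{cl:upper} gives the upper bounds in the third line and in~\eqref{eq:window}. If $p\le q^{-1+1/d-\delta}$, then $L/(pq)\ge q^\delta$, so the same claim gives $\alpha(R_p)=O(\delta^{-1}(q\log q)^{1/d})$.
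\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The lower bound is Claim~\ref{cl:curve}. For the upper bound, fix $\eps\in(0,1)$ and take the family in Theorem~\ref{thm:cont}(ii), which has $e^{o(pq)}$ members. By the Chernoff bound, each member contains more than $(1+2\eps)pq$ points of $R_p$ with probability $e^{-\Omega(\eps^2pq)}$. The union bound finishes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:con}

The natural statement that we fall short of is that $\al=\Theta((q\log2w)^{1/d}+pq)$ for every $p\ge q^{-d+1/d}$. By Theorem~\ref{thm:order}, it remains open only when $p=q^{-1+1/d+o(1)}$ and $p=o(L/q)$. It would follow if, for a large constant $C$, the number of arcs of size $m$ were at most $\binom{O(q)}{m}$ for every $m\ge C(q\log q)^{1/d}$. We prove this count for $m\ge L$. The extra factor $\log q$ is the cost of specifying each point of a fingerprint, and we do not know how to avoid it even in the plane. A gap of the same kind occurs for Sidon sets in~\cite{klrs}.

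We do not expect the ranges in Theorem~\ref{thm:sharp}, or in Theorem~\ref{thm:dense} for $d\ge4$, to be optimal. The first is limited by Lemma~\ref{lem:step}, which needs the density of $V(F)$ to exceed $q^{-1/d}$. For the second, it would be enough to find circuits of size $d+1$ in Case~3 of the proof of Proposition~\ref{prop:red}. Gluing smaller circuits need not produce this size, since an affine space over $\F_2$ has only circuits of even size.

\end{document}
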